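\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\coker}{coker}

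\title[A short proof of the mod $b$-function theorem]{Weight filtrations and mod $b$-functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of L\H{o}rincz and Yang that functional equations modulo powers of $s+\alpha$ detect the weight filtration on the twisted localizations of a simple holonomic $\sD$-module. The module may be irregular, $\alpha$ is any complex number, and the effective bounds are unchanged. The proof does not use the $V$-filtration. After localizing at $s=-\alpha$, the left-hand sides of the equations fill out the smallest submodule that is everything away from the divisor, and the quotient by this submodule is Beilinson's module of nearby cycles. The same observation gives short proofs of their results on power $b$-functions, on the nilpotency index of the monodromy, and on the stable pole orders of the Archimedean zeta function.
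\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a regular function on a smooth complex algebraic variety $X$, and let $\cM$ be a holonomic $\sD_X$-module with $\cM=\cM_f$. For $m\in\cM$, the polynomials $b(s)$ such that
\[ b(s)\,mf^s\in\sD_X[s]\cdot mf^{s+1}\]
form a non-zero ideal \cite{Ber72}, whose monic generator is the \emph{Bernstein--Sato polynomial} $b_m(s)$. L\H{o}rincz and Yang \cite{LY26} found that variants of this equation compute weights, sizes of Jordan blocks of the monodromy, and orders of poles. In this paper, we give a simpler proof of their main result, the description of the weight filtration (Theorem \ref{thm:main}). That proof is complete at the end of \S\ref{sec:weight}. The remaining sections derive their other principal theorems on multiplicities (Theorems \ref{thm:p}, \ref{thm:nilp} and \ref{thm:zeta}) from the same lemma.

\subsection{Weights and mod $b$-functions}
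Suppose that $\cM=\cS_f\neq0$ with $\cS$ simple and holonomic, and fix $\alpha\in\C$. By Mochizuki's work \cite{Moc11,Moc15}, $\cS$ comes from a pure twistor $\sD$-module, say of weight $q$, and this equips $\cM f^{-\alpha}$ with a weight filtration $W_\bullet$ (see \S\ref{sec:twistor}). For $m\neq0$, write $\omega_{m,\alpha}$ for the least $\ell$ with $mf^{-\alpha}\in W_{q+\ell}(\cM f^{-\alpha})$.

\begin{thm}[{\cite[Theorem 1.6]{LY26}}]\label{thm:main}
Let $\tilde m\in\cM$ be a non-zero element whose $b$-function does not vanish on $-\alpha+\Z_{\geq0}$. For $m\in\cM$ and $\ell\geq0$, we have $mf^{-\alpha}\in W_{q+\ell}(\cM f^{-\alpha})$ if and only if the congruence
\begin{equation}\label{eq:mod}
P\cdot\tilde mf^s\equiv(s+\alpha)^\ell mf^s\pmod{(s+\alpha)^{\ell+1}\cM[s]f^s}
\end{equation}
has a solution $P\in\sD_X[s]$. Moreover, $W_{q-1}(\cM f^{-\alpha})=0$.
\end{thm}

For $m\neq 0$ and $k>0$, let $\ell_{m,k}$ be the least $\ell\geq0$ for which \eqref{eq:mod} is solvable with $\tilde m=f^km$. Put $\ell_{0,k}=-\infty$.

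\begin{corollary}[{\cite[Theorem 1.6, Corollary 1.7]{LY26}}]\label{cor:main}
For $m\neq0$, the sequence $\ell_{m,k}$ is non-decreasing, and it equals $\omega_{m,\alpha}$ as soon as $b_m(s)$ has no root in $-\alpha+\Z_{\geq k}$. Hence, for all $\ell\in\Z$,
\[ W_{q+\ell}(\cM f^{-\alpha})=\{mf^{-\alpha}\mid \ell_{m,k}\leq\ell\text{ for every }k>0\}.\]
\end{corollary}

The idea of the proof is as follows. Localize $\cM[s]f^s$ at the ideal $(s+\alpha)$ to obtain a module $\cL$. By the Bernstein--Sato equation, $\tilde mf^s$ and all its multiples $f^k\tilde mf^s$, $k\geq 0$, generate the same submodule $\cL_!$. So $\cL_!$ is the smallest submodule that agrees with $\cL$ where $f\neq0$. Minimality identifies $\Psi=\cL/\cL_!$ with Beilinson's nearby cycles, on which $N=s+\alpha$ is nilpotent. Both conditions in Theorem \ref{thm:main} then say that the class of $mf^s$ lies in $\ker N^\ell+N\Psi$.

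The proof in \cite[\S\S2--5]{LY26} goes through the $V$-filtration. It uses Sabbah's description of $V^\bullet$ by roots, develops divisibility properties of $b$-functions, and introduces $p$-functions to lift elements to $V^\alpha$. It then compares $V^{>\alpha}$ with the $!$-extension and transports the weights through several auxiliary filtrations. None of these steps is needed here. The input shared by the two proofs is the basic formalism of twistor modules that gives $W_\bullet$ its meaning (Theorem \ref{thm:twistor}).

The tools we use are classical. The pair $\cL_!\subseteq\cL$ and its description by generators are due to Beilinson--Bernstein \cite[\S4.2]{BB93} and Ginsburg \cite{Gin86}; see also \cite{BG12} and \cite[\S2]{Wu20}. Lemma \ref{lem:key} is a form of their result that requires no duality. Proposition \ref{prop:weight} is the equality of the Jantzen and weight filtrations, due to \cite{BB93} for mixed sheaves; see \cite{DV22} for Hodge modules and \cite{ER24} for a twistor version. L\H{o}rincz and Yang name this equality as an inspiration. We prove both statements below. Our contribution is to notice that \eqref{eq:mod}, for every admissible $\tilde m$, is the Jantzen condition itself, and to derive the results of \cite{LY26} directly from this.

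\subsection{Power $b$-functions and the $V$-filtration}
Now let $\cM=\cM_f$ be any holonomic module. The \emph{power $b$-function} $b^{(k)}_m(s)$ is defined like $b_m(s)$, with $mf^{s+k}$ in place of $mf^{s+1}$. Set
\[\nu_{m,\alpha}=\lim_{k\to\infty}\mult_{s=-\alpha}b_m^{(k)}(s).\]
Let $V^\bullet$ be the Kashiwara--Malgrange filtration of $\cM[s]f^s$, indexed by $\C$ in the lexicographic order, and let $b_w(s)$ be the $b$-function of an element $w\in\cM[s]f^s$ (see \S\ref{sec:V}). The \emph{$p$-function} $p_{m,\alpha}(s)$ is the monic generator of the ideal $\{p\in\C[s]\mid p(s)mf^s\in V^\alpha\}$.

\begin{thm}[{\cite[Theorem 1.1]{LY26}}]\label{thm:p}
Let $0\neq m\in\cM$. The limit $\nu_{m,\alpha}$ is attained at every $k>0$ such that $b_m(s)$ has no root in $-\alpha+\Z_{\geq k}$. Moreover,
\[p_{m,\alpha}(s)=\prod_{\beta<\alpha}(s+\beta)^{\nu_{m,\beta}}\qquad\text{and}\qquad\nu_{m,\alpha}=\mult_{s=-\alpha}b_{p_{m,\alpha}(s)mf^s}(s),\]
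where the product is finite.
\end{thm}

\subsection{Applications to singularities}
Let $n_\alpha$ be the least $n\geq0$ with $(s+\alpha)^n\gr_V^\alpha=0$.

\begin{thm}[{\cite[Theorems 1.3, 1.8 and 6.1]{LY26}}]\label{thm:nilp}
Let $\cM=\cS_f$ with $\cS$ simple, and let $0\neq m\in\cM$. For $\beta\in\alpha+\Z$ we have $\omega_{m,\beta}\leq\nu_{m,\beta}\leq n_\alpha$. Both are equalities if $b_m(s)$ has no root in $-\beta-\Z_{>0}$.
\end{thm}

Finally, let $f$ be a non-constant holomorphic function on a connected complex manifold $X$, and take $\cM=(\cO_X)_f$. We assume that the usual Bernstein--Sato polynomial $b_f(s)$ exists, as it always does on relatively compact open subsets \cite{Kas76}. The Archimedean zeta function $Z_f$ is the meromorphic continuation of the family of distributions $|f|^{2s}$.

\begin{thm}[{\cite[Theorem 1.11]{LY26}}]\label{thm:zeta}
Let $\alpha\in\Q$ with $b_f(-\alpha)=0$, and let $\beta\in\alpha+\Z$ be such that $b_f(s)$ has no root in $-\beta-\Z_{>0}$. Then $Z_f$ has a pole at $-\beta$, of order exactly $\nu_{1,\beta}=n_\alpha$.
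\end{thm}

That some shift of $-\alpha$ is a pole is a theorem of Barlet \cite{Bar84}. In \cite{LY26}, the exact order is obtained from the analytic description of the $V$-filtration in \cite{DLY}. We argue directly from Kashiwara's Hermitian duality, in the spirit of \cite{Bjo93,Sab02}.

\subsection*{Conventions}
Functional equations are understood locally on $X$. Except in \S\ref{sec:zeta}, we therefore take $X$ affine and identify quasi-coherent sheaves with their modules of sections. We write $j\colon U=\{f\neq0\}\hookrightarrow X$ and $z=s+\alpha$. A simple holonomic module restricts to a simple or zero module on any open set. So if $\cM=\cS_f$ with $\cS$ simple, every non-zero element generates $\cM$ over $\sD_U$.

\section{Mixed twistor $\sD$-modules}\label{sec:twistor}

In this section, we recall where the weights come from. Let $\cM=\cS_f\neq0$ with $\cS$ simple and holonomic. For $n\geq1$, consider the holonomic $\sD_U$-modules
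\[\cV_n=\bigl(\cM[s]f^s/z^n\cM[s]f^s\bigr)\big|_U=\cV_1\otimes_{\cO_U}\bigl(\cO_U[z]f^z/z^n\cO_U[z]f^z\bigr),\]
and put
\[\cC_n=\coker(j_!\cV_n\to j_*\cV_n).\]
Thus $j_*\cV_1=\cM f^{-\alpha}$. By definition, Beilinson's unipotent nearby cycle module $\psi_f^{(0)}\cV_1$ is $\cC_n$ for $n\gg0$, and its nilpotent operator $N$ is multiplication by $z$ \cite{Bei87}.

The module $\cS$ underlies a polarizable, purely imaginary pure twistor module \cite[Theorem 19.4.1]{Moc11}, which we take of weight $q$. Twisting by $f^{-\alpha}$, placed in weight $0$, gives a structure of the same kind on $\cV_1$. As in \cite[\S2.2]{LY26}, the filtration $W_\bullet(\cM f^{-\alpha})$ is the one underlying the mixed twistor module $j_*\cV_1$. The second factor of $\cV_n$ underlies the standard unipotent variation, with weights $0,-2,\dots,2-2n$.

We use the following foundational facts; see \cite[\S\S4.2--4.3, \S7.1, Chapters 11 and 14]{Moc15}, and \cite{Sai90} for Hodge modules. The purely imaginary normalization ensures that $j_!$ and $j_*$ commute with taking underlying $\sD$-modules \cite[Lemma 3.3.4, Example 11.2.8]{Moc15}.

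\begin{thm}[Mochizuki]\label{thm:twistor}\leavevmode
\begin{enumerate}
\item Mixed twistor modules form an abelian category, all morphisms are strict for $W_\bullet$, and the functor to $\sD$-modules is exact.
\item The maps $j_!\cV_n\to j_*\cV_n$ lift to this category, compatibly with the truncations $\cV_n\to\cV_1$. For $n=1$, the image $j_{!*}\cV_1$ is pure of weight $q$.
\item On $\psi^{(0)}_f\cV_1$ we have $W_{q+1+i}=W(N)_i$, where $W(N)_\bullet$ is the monodromy filtration centered at $0$.
\end{enumerate}
\end{thm}

Part (3) is the condition on nearby cycles in the definition of purity, written in Beilinson's model. The center is $q+1$ because $\psi_f^{(0)}$ is the Tate twist by $-1$ of the functor $\psi_f^{(1)}$, which has center $q-1$. Recall also the explicit form of the monodromy filtration \cite[\S2]{SZ85}:
\begin{equation}\label{eq:mon}
W(N)_{\ell-1}=\sum_{i\geq0}N^i\bigl(\ker N^{\ell+2i}\bigr),\qquad\ell\geq0.
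\end{equation}

\section{$b$-functions and localization at $s=-\alpha$}\label{sec:local}

In this section, $\cM=\cM_f$ is holonomic and is generated over $\sD_U$ by one element. A subscript $(z)$ denotes localization of a $\C[s]$-module at the prime ideal $(z)$. Put
\[R=\C[s]_{(z)},\qquad\sD_R=\sD_X\otimes_\C R,\qquad\cL=(\cM[s]f^s)_{(z)}.\]
Let $\ev\colon\cL\to\cL/z\cL=\cM f^{-\alpha}$ be the projection.

\begin{definition}
A submodule of $\cL$, or of $\cL/z^n\cL$, is \emph{full} if every element of the ambient module is carried into it by some power of $f$.
\end{definition}

\begin{lemma}\label{lem:key}
There is a smallest full $\sD_R$-submodule $\cL_!\subseteq\cL$, and a power of $z$ kills $\cL/\cL_!$. If $m$ generates $\cM$ over $\sD_U$ and $G_k=\sD_R\cdot mf^{s+k}$ for $k\in\Z$, then:
\begin{enumerate}
\item $G_k=\cL_!$ if and only if $b_m(s)$ has no root in $-\alpha+\Z_{\geq k}$;
\item $G_k=\cL$ if and only if $b_m(s)$ has no root in $-\alpha+\Z_{<k}$.
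\end{enumerate}
\end{lemma}

\begin{proof}
Conjugation by $f^s$ is an automorphism of $\sD_U\otimes R$, so each $mf^{s+k}$ generates $\cL$ over this ring. Since $\sD_U=\bigcup_if^{-i}\sD_X=\bigcup_i\sD_Xf^{-i}$, each $G_k$ is full and $\bigcup_kG_k=\cL$. On the other hand, a full $\sD_R$-submodule contains $f^k\cdot mf^s$ for $k\gg0$, and hence contains $G_k$.

By the definition of $b_m(s)$, the annihilator of $G_k/G_{k+1}$ in $R$ is generated by $b_m(s+k)$. So this quotient is killed by a power of $z$, and it vanishes exactly when $b_m(-\alpha+k)\neq0$. The decreasing chain $G_\bullet$ therefore has finitely many strict steps. By the first paragraph, its largest term is $\cL$ and its smallest term is the smallest full $\sD_R$-submodule. All the assertions follow.
\end{proof}

We write
\[\Psi=\Psi_\alpha=\cL/\cL_!.\]
Let $N$ be the nilpotent endomorphism of $\Psi$ given by $z$, and let $[w]\in\Psi$ be the class of $w\in\cL$.

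\section{The weight filtration on $\cM f^{-\alpha}$}\label{sec:weight}

In this section, we prove Theorem \ref{thm:main}. Let $\cM=\cS_f\neq0$ with $\cS$ simple of weight $q$.

\begin{prop}\label{prop:weight}
We have $W_{q-1}(\cM f^{-\alpha})=0$. For $w\in\cL$ and $\ell\geq0$,
\[\ev(w)\in W_{q+\ell}(\cM f^{-\alpha})\iff[w]\in\ker N^\ell+N\Psi.\]
\end{prop}

\begin{proof}
We have $j_*\cV_n=\cL/z^n\cL$. The image $\cI_n$ of $j_!\cV_n$ in this module is the minimal extension of $\cV_n$. It is full and has no non-zero quotient supported on $\{f=0\}$, so it lies in every full $\sD_X$-submodule. In particular, it lies in the image of $\cL_!$. Conversely, $\cI_n$ is stable under $z$ by functoriality. Its preimage in $\cL$ is thus a full $\sD_R$-submodule, and so contains $\cL_!$. Hence $\cI_n$ is the image of $\cL_!$, and
\[\cC_n=\cL/(\cL_!+z^n\cL)=\Psi/N^n\Psi.\]
Taking $n\gg0$ gives $\psi_f^{(0)}\cV_1=\Psi$. Taking also $n=1$, Theorem \ref{thm:twistor}(2) shows that the two projections
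\[\Psi\longrightarrow\Psi/N\Psi\longleftarrow\cM f^{-\alpha}\]
underlie morphisms of mixed twistor modules. They are therefore strict.

By strictness of the first projection, $W_{q+\ell}(\Psi/N\Psi)$ is the image of $W(N)_{\ell-1}$. By \eqref{eq:mon}, this is the image of $\ker N^\ell$. The kernel $j_{!*}\cV_1$ of the second projection is pure of weight $q$, so for $\ell\geq0$ the preimage of $W_{q+\ell}(\Psi/N\Psi)$ is $W_{q+\ell}(\cM f^{-\alpha})$. Since $[w]$ and $\ev(w)$ have the same image in $\Psi/N\Psi$, this proves the equivalence. For $\ell=0$ we get $W_q(\cM f^{-\alpha})=j_{!*}\cV_1$, whence $W_{q-1}(\cM f^{-\alpha})=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:key}(1), we have $\sD_R\cdot\tilde mf^s=\cL_!$. Since $\C[s]/(z^{\ell+1})=R/(z^{\ell+1})$, localizing does not affect the solvability of \eqref{eq:mod}. Therefore
\begin{align*}
\eqref{eq:mod}\text{ is solvable}&\iff z^\ell mf^s\in\cL_!+z^{\ell+1}\cL\\
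&\iff N^\ell\bigl([mf^s]-Nv\bigr)=0\text{ for some }v\in\Psi\\
&\iff[mf^s]\in\ker N^\ell+N\Psi.
\end{align*}
Now apply Proposition \ref{prop:weight} to $w=mf^s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $P$ solves \eqref{eq:mod} for $\tilde m=f^{k+1}m$, then $Pf$ solves it for $\tilde m=f^km$. Hence $\ell_{m,k}\leq\ell_{m,k+1}$. Since $b_{f^km}(s)=b_m(s+k)$, Theorem \ref{thm:main} gives $\ell_{m,k}=\omega_{m,\alpha}$ in the stated range. Thus $\omega_{m,\alpha}=\max_k\ell_{m,k}$, which is the last assertion.
\end{proof}

\section{The $V$-filtration and $p$-functions}\label{sec:V}

In this section, we compare $\cL_!$ with the $V$-filtration and prove Theorem \ref{thm:p}. Let $\cM=\cM_f$ be holonomic.

\subsection{Comparison with $\cL_!$}
The direct image of $\cM$ under the graph embedding $X\to X\times\C_t$ is $\cM[s]f^s$. Here $t$ acts bijectively by the substitution $s\mapsto s+1$, and $s=-\partial_tt$ \cite{Mal83}. Let $A=\sD_X\langle s,t\rangle$, and note that $tA=At$. For $w\in\cM[s]f^s$, the polynomial $b_w(s)$ is the monic generator of $\{b\in\C[s]\mid bw\in A\,tw\}$. We use these standard properties of the $V$-filtration of a holonomic $\sD_{X\times\C}$-module \cite{Kas83,Sab87}.
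\begin{itemize}
\item[(V1)] It is decreasing and exhaustive, its jumps lie in finitely many cosets of $\Z$, and $s+\gamma$ is nilpotent on $\gr_V^\gamma$.
\item[(V2)] Each $V^\gamma$ is a finitely generated $A$-module, and $tV^\gamma\subseteq V^{\gamma+1}$, with equality for $\operatorname{Re}\gamma\gg0$.
\item[(V3)] The $V$-filtration of a submodule is the induced filtration.
\end{itemize}

\begin{lemma}\label{lem:V}
Suppose that $\cM=\sD_U\cdot m$.
\begin{enumerate}
\item We have $V^\gamma_{(z)}=\cL$ for $\gamma\leq\alpha$, and $V^\gamma_{(z)}=\cL_!$ for $\gamma>\alpha$. In particular, $\gr_V^\alpha=\Psi$.
\item If $w\in V^\alpha$, then $\mult_{s=-\alpha}b_w(s)=\min\{e\geq0\mid N^e[w]=0\}$.
\end{enumerate}
\end{lemma}

For regular modules with quasi-unipotent monodromy, part (2) is \cite[Corollary 2.7]{DLY}.

\begin{proof}
(1) By (V1), localization kills $\gr_V^\gamma$ for $\gamma\neq\alpha$ and does not change $\gr_V^\alpha$. So $V^\gamma_{(z)}$ equals $\cL$ for $\gamma\leq\alpha$, and has a constant value $\cL'$ for $\gamma>\alpha$. For $k\gg0$, the module $\cL'$ contains $t^k(mf^s)=mf^{s+k}$, and hence it contains $\cL_!$.

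Conversely, the $A$-modules $F_k=\sD_X[s]\cdot mf^{s+k}$ exhaust $\cM[s]f^s$ and satisfy $tF_k=F_{k+1}$. Fix $\gamma$ with $\operatorname{Re}\gamma\gg0$. By (V2), we have $V^\gamma\subseteq F_a$ for some $a$, and then $V^{\gamma+k}\subseteq F_{a+k}$ for all $k\geq0$. Localizing with $k\gg0$ gives $\cL'\subseteq\cL_!$.

(2) Let $\cK=\sD_{X\times\C}\cdot w$. Fix $\gamma$ with $\operatorname{Re}\gamma\gg0$, and choose finitely many generators $P_iw$ of $V^\gamma\cK$ over $A$. For $k\gg0$, all $t^kP_i$ lie in $At$. By (V2) and (V3),
\[\cK\cap V^{\gamma+k}=t^kV^\gamma\cK\subseteq A\,tw\subseteq\cK\cap V^{\alpha+1}.\]
By (1), both ends localize to $\cK_{(z)}\cap\cL_!$. The multiplicity in question is the least $e$ with $z^ew\in(A\,tw)_{(z)}$, and so it is the least $e$ with $z^ew\in\cL_!$.
\end{proof}

\subsection{Multiplicities}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By (V3), we may replace $\cM$ by $\sD_U\cdot m$. The multiplicity of $-\alpha$ in $b^{(k)}_m(s)$ is the least $e$ with $z^emf^s\in G_k$. By Lemma \ref{lem:key}(1), it is constant in the stated range of $k$, and
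\begin{equation}\label{eq:nu}
\nu_{m,\alpha}=\min\{e\geq0\mid N^e[mf^s]=0\}.
\end{equation}

The polynomial $p_{m,\alpha}(s)$ generates the annihilator of the class of $mf^s$ in $\cM[s]f^s/V^\alpha$, which is a torsion $\C[s]$-module by (V1). By Lemma \ref{lem:V}(1), the localization of this module at $(s+\beta)$ is $\Psi_\beta$ if $\beta<\alpha$, and is zero otherwise. So \eqref{eq:nu}, applied at each $\beta$, gives the product formula. In particular, $p_{m,\alpha}(s)$ is a unit in $R$. The last formula now follows from \eqref{eq:nu} and Lemma \ref{lem:V}(2) with $w=p_{m,\alpha}(s)mf^s$.
\end{proof}

\begin{remark}
We also recover \cite[Proposition 1.2]{LY26}. Let $\cM=\cS_f$ as in \S\ref{sec:weight}, and put $Z_\ell=\{w\in V^\alpha\mid\mult_{s=-\alpha}b_w(s)\leq\ell\}$ for $\ell\geq 0$. Then
\[0\to Z_{\ell+1}\xrightarrow{\ z\ }Z_\ell\xrightarrow{\ \ev\ }W_{q+\ell}(\cM f^{-\alpha})\to0\]
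is exact. Indeed, by Lemma \ref{lem:V}, $Z_\ell$ and $(Z_\ell)_{(z)}$ are the preimages of $\ker N^\ell$ in $V^\alpha$ and in $\cL$. They have the same image under $\ev$, which is $W_{q+\ell}$ by Proposition \ref{prop:weight}. An element of $Z_\ell$ killed by $\ev$ has the form $zw'$ with $w'\in\cM[s]f^s$. By (V1), $z$ is injective on $\cM[s]f^s/V^\alpha$. So $w'\in V^\alpha$, and then $w'\in Z_{\ell+1}$.
\end{remark}

\section{Applications}

By Lemma \ref{lem:V}(1), $n_\alpha$ is the nilpotency index of $N$ on $\Psi_\alpha$. The substitution $s\mapsto s+1$ is $\sD_X$-linear, so it preserves fullness and induces an isomorphism $\Psi_\alpha\cong\Psi_{\alpha+1}$ compatible with $N$. Thus $n_\alpha=n_{\alpha+1}$.

\subsection{Nilpotency index}

\begin{proof}[Proof of Theorem \ref{thm:nilp}]
We may assume $\beta=\alpha$. The inequalities follow from \eqref{eq:nu} and Proposition \ref{prop:weight}. Suppose that $b_m(s)$ has no root in $-\alpha-\Z_{>0}$. Then $[mf^s]$ generates $\Psi$ over $\sD_R$ by Lemma \ref{lem:key}(2). For $\ell=\omega_{m,\alpha}$, Proposition \ref{prop:weight} gives $N^\ell[mf^s]\in N^{\ell+1}\Psi$, and hence $N^\ell\Psi=N^{\ell+1}\Psi$. As $N$ is nilpotent, $N^\ell\Psi=0$. So $n_\alpha\leq\omega_{m,\alpha}$.
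\end{proof}

\subsection{Poles of the Archimedean zeta function}\label{sec:zeta}
In this subsection, $X$ is a complex manifold and $\cM=(\cO_X)_f$. The proofs of Lemmas \ref{lem:key} and \ref{lem:V} and of \eqref{eq:nu} use only the Bernstein--Sato equation and (V1)--(V3), so they apply to each stalk. Let $\mathfrak{Db}_X$ be the sheaf of distributions.

\begin{thm}[{Kashiwara \cite{Kas87}; see also \cite[\S1]{Sab02}}]\label{thm:herm}
The functor
\[\cE\longmapsto\cE^h=\mathcal{H}om_{\overline{\sD}_X}(\overline{\cE},\mathfrak{Db}_X)\]
is an exact anti-equivalence of the category of regular holonomic $\sD_X$-modules with itself, and $(\cE^h)^h\cong\cE$.
\end{thm}

This functor commutes with restriction to open sets. It therefore preserves supports and lengths of stalks.

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
We localize at $z=s+\beta$. By Lemma \ref{lem:key}, we have $\cL=\sD_R\cdot f^s\neq\cL_!$. Hence $n=\nu_{1,\beta}$ equals $n_\alpha$ and is positive, and it is the least integer such that $z^nf^s\in\cL_!$ at every point. Let $\cE=\cL/z\cL$. This is a regular holonomic module, generated by $f^{-\beta}$.

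For local sections $g,g'$ of $\cM$, let $\langle gf^s,g'f^s\rangle$ be the meromorphic continuation from $\operatorname{Re}s\gg0$ of the distribution $g\overline{g'}|f|^{2s}$. This extends to a pairing on $\cL$ that is $\sD_R$-linear in the first variable and conjugate-linear in the second, where conjugation fixes $s$. If $w\in\cL_!$, then $\langle w,w'\rangle$ is holomorphic at $z=0$ for every $w'$. Indeed, locally $w\in\sD_R\cdot f^{s+k}$ with $k$ as large as we like, and $\langle f^{s+k},w'\rangle$ is then given by a convergent integral near $z=0$. Taking the value at $z=0$ defines a $\sD_X$-linear map
\[\theta\colon\cL_!/z\cL_!\longrightarrow\cE^h.\]

We claim that $\theta$ is bijective. It is surjective on $U$: there a section of $\cE^h$ sends $\overline{f^{-\beta}}$ to a distribution $u$ with $\bar\partial(|f|^{2\beta}u)=0$, that is, to a holomorphic multiple of $|f|^{-2\beta}$. The image of $\theta$ is finitely generated, so $\coker\theta$ is regular holonomic and supported on $\{f=0\}$. Then $(\coker\theta)^h$ is a submodule of $\cE$ with the same support. As $\cE$ has no $f$-torsion, $\theta$ is surjective. Next, the snake lemma gives an exact sequence
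\[0\to\ker N\to\cL_!/z\cL_!\to\cE\to\coker N\to0.\]
The stalks of $\Psi$ have finite length, since $\Psi$ is a quotient of $\cL/z^n\cL$. So at each point $\ker N$ and $\coker N$ have equal length, and hence so do $\cL_!/z\cL_!$, $\cE$ and $\cE^h$. This proves the claim.

Now $z^n|f|^{2s}=\langle z^nf^s,f^s\rangle$ is holomorphic at $z=0$. By minimality of $n$, the class of $z^nf^s$ in $\cL_!/z\cL_!$ is non-zero. Thus $\theta(z^nf^s)$ is non-zero, and so is its value on the generator $\overline{f^{-\beta}}$. This value is $(z^n|f|^{2s})|_{z=0}$, so the pole has order exactly $n$.
\end{proof}

\end{document}
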